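\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\class}[1]{\ensuremath{\mathbf{#1}}}
\renewcommand{\P}{\class{P}}
\newcommand{\NP}{\class{NP}}
\newcommand{\MA}{\class{MA}}
\newcommand{\SBP}{\class{SBP}}
\newcommand{\LtP}{\class{L_2^P}}
\newcommand{\StP}{\class{S_2^P}}
\newcommand{\prStP}{\class{prS_2^P}}
\newcommand{\prMA}{\class{prMA}}
\newcommand{\prAM}{\class{prAM}}
\newcommand{\prSBP}{\class{prSBP}}
\newcommand{\problem}[1]{\textup{\textsc{#1}}}
\newcommand{\SAT}{\problem{SAT}}
\newcommand{\SSE}{\problem{SSE}}
\newcommand{\LOP}{\problem{LOP}}
\newcommand{\MIN}{\problem{MIN}}
\newcommand{\Avoid}{\problem{Avoid}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Img}{\mathrm{Im}\,}

\newtheorem{THEOREM}{Theorem}
\newtheorem{COROLLARY}[THEOREM]{Corollary}
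\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs of the Upper and Lower Bounds\\ for the Linear Ordering Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch and Volkovich (STACS, 2026) proved that
$\P^{\prMA}\subseteq\LtP\subseteq\P^{\prSBP}$, where $\LtP$ is the class that
Korten and Pitassi (FOCS, 2024) associate with finding the minimum of a
succinctly described linear order. We give short, self-contained proofs of both
inclusions.
\begin{itemize}
\item The upper bound uses neither an approximate counting procedure nor average
ranks. We raise one count to the power $3n$ and walk down a binary tree, always
to the child that the oracle finds heavier. The same lemma gives the recent
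strengthening $\P^{\prStP}\subseteq\P^{\prSBP}$ in a few lines.
\item The lower bound uses no pseudorandom generator. A shifting argument turns
a Merlin--Arthur query into an instance of Range Avoidance, and a recursively
defined lexicographic order solves that instance.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A finite linear order has a least element. When the order is given by a Boolean
circuit, finding this element is a search problem that has become central to the
study of circuit lower bounds and Karp--Lipton collapses. Hirsch and Volkovich
\cite{HV26a} placed it between Merlin--Arthur proofs and approximate counting.
The purpose of this paper is to prove their theorem from the definitions, with
as few ingredients as possible.

\subsection{Background}

\subsubsection{Symmetric Alternation and Linear Orders}

In the class $\StP$ \cite{Can96,RS98}, two opposing provers submit certificates
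to a polynomial-time judge. Chen, Hirahara and Ren \cite{CHR24} and Li
\cite{Li24} obtained near-maximum circuit lower bounds for its exponential
analogue by solving \emph{Range Avoidance} \cite{KKMP21} in this model. Korten
and Pitassi \cite{KP24} showed that it suffices to have a judge who ranks all
certificates in a linear order. They called the resulting class $\LtP$ and
proved $\MA\subseteq\LtP\subseteq\StP$.

Chakaravarthy and Roy \cite{CR11} had earlier proved $\StP\subseteq\P^{\prAM}$,
and had shown that the polynomial hierarchy collapses to $\P^{\prMA}$ if $\NP$
has polynomial-size circuits. The theorem of \cite{HV26a} transfers this
collapse to $\LtP$. It also improves the oracle in the upper bound for $\LtP$
from $\prAM$ to $\prSBP$, the promise version of the class of B\"ohler,
Gla{\ss}er and Meister \cite{BGM06}.

\subsubsection{The Known Proofs}

The upper bound in \cite{HV26a} is built in layers. The oracle is first turned
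into a $(1+\varepsilon)$-approximate counter. The average rank of a set is then
estimated as a ratio of two approximate counts. Finally, an element of small rank
is found by the method of conditional expectations, with $\varepsilon$ of order
$1/n$ to control the accumulated error.

The same authors recently proved $\P^{\prStP}\subseteq\P^{\prSBP}$ and derived a
second algorithm for finding the minimum \cite{HV26b}. That proof also follows
approximate averages. Since an above-average row of a matrix may contain few
ones, it has to choose in each round between selecting a row and selecting a
column.

The lower bound in \cite{HV26a} is a short deduction from four earlier results:
Korten's reduction of pseudorandom generators to Range Avoidance \cite{Kor21},
which uses Yao's next-bit predictor and an encoding of biased strings; the
reduction of Range Avoidance to linear orders \cite{KP24}; the closure
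properties of $\LtP$ \cite{KP24}; and perfect completeness for $\MA$. The
treatment in \cite{HV26b} proves Turing closure directly and keeps the generator.

\subsection{Our Contribution}

We give new proofs of the two halves of the theorem of \cite{HV26a}.

\begin{THEOREM}\label{THM:lower}
$\P^{\prMA}\subseteq\LtP$.
\end{THEOREM}

\begin{THEOREM}\label{THM:upper}
$\LtP\subseteq\P^{\prSBP}$.
\end{THEOREM}

For Theorem~\ref{THM:upper}, one elementary lemma replaces all three layers
described above. For Theorem~\ref{THM:lower}, an explicit one-line map replaces
both the generator and perfect completeness, and we prove the two remaining
ingredients in full. The only facts used without proof are the self-reducibility
of $\SAT$, the simulation of algorithms by circuits, and error reduction by
majority vote.

The class $\LtP$ has two definitions, one by reductions and one by a single
order. We prove Theorem~\ref{THM:lower} for the more restrictive one and
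Theorem~\ref{THM:upper} for the more liberal one, so their equivalence is not
needed. Our lemma for the upper bound also reproves the following result of
\cite{HV26b}.

\begin{COROLLARY}\label{COR:sym}
$\P^{\prStP}\subseteq\P^{\prSBP}$.
\end{COROLLARY}

The results of \cite{HV26a} on input-oblivious classes are separate from these
inclusions, and we do not treat them.

\subsection{Our Techniques}

\subsubsection{Powers Instead of Averages}

Given a point $\alpha$ of the order, let $d(x)$ be the number of points $y$ with
$x\preceq y\prec\alpha$. Any $x$ that maximizes $d$ within a factor of two has
at most half the rank of $\alpha$. We fix the bits of $x$ one at a time, guided
by the sum of $d(x)^{3n}$ over all extensions of the current prefix. This sum is
a single count, so the oracle can be asked about it directly. Each bit costs a
factor of at most $8$, and taking the $3n$-th root reduces the total loss of
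$8^n$ to $2$.

The outer loop, which shrinks the rank geometrically, is that of \cite{HV26a};
its analogue for matrices appears in \cite{GW99,Cai07,CR11}. A prefix search for
a nearly best row was carried out in \cite{CR11} with a $\prAM$ oracle. Taking
powers is the standard amplification for $\SBP$, and summing over all witnesses
after amplification is how one proves $\MA\subseteq\SBP$ \cite{BGM06}. Powers
also occur in \cite{HV26a}, inside the approximate counter. Our simplification
comes from applying them to the objective $d$ itself.

\subsubsection{Shifts Instead of a Generator}

Fix a proof of Merlin and a list of $k$ random strings for Arthur. Suppose that
one common shift of the list makes Arthur accept all its strings, and another
makes him reject them all. By choosing between the two shifts, we can store one
extra bit in each string, and Arthur's verdict reads it back. For large $k$ this
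gains more than it costs to name the proof and the shifts. Range Avoidance
therefore supplies a list for which this never happens, and such a list
derandomizes Arthur.

Shifts and the accompanying union bound are due to Lautemann \cite{Lau83}.
Derandomization through incompressibility is the approach of
\cite{Jer04,Kor21}. We do not know of an earlier use of this particular
encoding.

\subsubsection{Lexicographic Orders on a Tree}

That Range Avoidance reduces to linear orders is a theorem of \cite{KP24}, and
our proof is a compact arrangement of known ideas. The length-doubling step and
the tree come from \cite{GGM86}, and were applied to avoidance in
\cite{Jer04,Kor21}. Diagonalizing against the tree goes back to \cite{PWW88}.
Comparing two candidates by descending to a place where they differ is the idea
of \cite{Li24,KP24}. We attach one order to each node of the tree, so no
computation histories are needed and transitivity is automatic.

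\subsection{Organization of the Paper}

Section~\ref{sec:defs} fixes the definitions. Theorem~\ref{THM:upper} and
Corollary~\ref{COR:sym} are proved in Section~\ref{sec:upper}, and
Theorem~\ref{THM:lower} in Section~\ref{sec:lower}; these two sections are
independent. Section~\ref{sec:discussion} lists some remaining questions.

\section{Definitions}\label{sec:defs}

We write $\lambda$ for the empty string, $\oplus$ for bitwise addition modulo
two, and $\#C$ for the number of satisfying assignments of a circuit $C$.
The description of a circuit lists its inputs. By $\SAT$ we mean circuit
satisfiability.

\subsection{Classes of Promise Problems as Oracles}

A \emph{promise problem} $\Pi$ consists of two disjoint sets of strings, its
yes-instances and its no-instances. As in \cite{CR11,HV26a}, oracle access is
\emph{loose}: $L\in\P^\Pi$ if some deterministic machine with a polynomial clock
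decides $L$ whenever its queries to yes- and no-instances are answered
correctly. Other queries may be answered arbitrarily, even inconsistently.
Thus the answer ``yes'' only excludes a no-instance, and the answer ``no'' only
excludes a yes-instance. For a class $\mathcal C$ of promise problems,
$\P^{\mathcal C}$ is the union of $\P^\Pi$ over $\Pi\in\mathcal C$.

\subsection{Problems \Avoid, \LOP, and \SSE}

\begin{definition}[\Avoid, \cite{KKMP21}]
Given a circuit $f\colon\bits n\to\bits{n+1}$, find a string in
$\bits{n+1}\setminus\Img f$.
\end{definition}

\begin{definition}[\LOP, \cite{KP24}]
Given a circuit computing a binary relation $\prec$ on $\bits n$, find the
minimum if $\prec$ is a strict linear order. Otherwise, find at most three
points that violate irreflexivity, totality, or transitivity.
\end{definition}

We need set-size estimation only for thresholds that are powers of two.

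\begin{definition}[\SSE]
An instance is a pair $(C,j)$, where $C$ is a circuit with $s$ inputs and
$0\le j\le s$ is an integer. It is a yes-instance if $\#C\ge2^j$ and a
no-instance if $\#C\le2^{j-1}$.
\end{definition}

\subsection{Complexity Classes}

\begin{definition}[$\LtP$ via reductions, \cite{KP24}]\label{def:red}
A language is in $\LtP$ if a deterministic polynomial-time machine with oracles
for \SAT{} and \LOP{} decides it, whichever valid solutions the \LOP{} oracle
returns.
\end{definition}

\begin{definition}[$\LtP$ via a single order, \cite{KP24}]\label{def:ord}
A language $L$ is in $\LtP$ if there are a polynomial $p$ and, for every input
$x$, a strict linear order $\prec_x$ on $\bits{p(|x|)}$ whose minimum begins
with the bit $L(x)$. The relation $u\prec_x v$ must be decidable in polynomial
time given $(x,u,v)$.
\end{definition}

A language that satisfies Definition~\ref{def:ord} satisfies
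Definition~\ref{def:red} with a single query.

\begin{definition}
Below, $q$ is an instance of length $N$, the predicates $A,B,V$ are computable
in polynomial time, their other arguments have fixed lengths polynomial in $N$,
and $r$ is uniformly random. A promise problem belongs to
\begin{itemize}
\item $\prMA$ if, for some $A$, yes-instances satisfy
$\exists w\ \Pr_r[A(q,w,r)=1]\ge2/3$ and no-instances satisfy
$\forall w\ \Pr_r[A(q,w,r)=1]\le1/3$;
\item $\prSBP$ if, for some $B$, $\varepsilon>0$ and $c\in\mathbb N$, the
probability $\Pr_r[B(q,r)=1]$ is at least $(1+\varepsilon)2^{-N^c}$ on
yes-instances and at most $(1-\varepsilon)2^{-N^c}$ on no-instances;
\item $\prStP$ if, for some $V$, yes-instances satisfy
$\exists x\,\forall y\ V(q,x,y)=1$ and no-instances satisfy
$\exists y\,\forall x\ V(q,x,y)=0$.
\end{itemize}
\end{definition}

The following is standard \cite{BGM06}.

\begin{observation}\label{obs:sse}
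$\SSE\in\prSBP$, and an \SSE{} oracle decides \SAT.
\end{observation}

\begin{proof}
Let $(C,j)$ have length $N\ge2$, and let $s\le N$ be the number of inputs of
$C$. Accept if a random assignment satisfies $C$, two further random bits are
not both zero, and another $N^2+j-s-1$ random bits are all zero. This happens
with probability $\frac32\cdot\#C\cdot2^{-j}\cdot2^{-N^2}$, so we may take $c=2$
and $\varepsilon=1/4$. For the second claim, $(C,0)$ is a yes-instance if $C$
is satisfiable and a no-instance otherwise.
\end{proof}

\section{\texorpdfstring{$\LtP\subseteq\P^{\prSBP}$}{The upper bound}}
\label{sec:upper}

We show how to find a nearly heaviest row of a Boolean matrix given by a
circuit, and then use such a row to halve the rank of a point.

\subsection{Finding a Heavy Row}

\begin{lemma}\label{lem:heavy}
For a circuit $K(x,y)$ with $x\in\bits n$ and $y\in\bits m$, let
$d(x)=|\{y: K(x,y)=1\}|$. Given $K$, a deterministic polynomial-time algorithm
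with an \SSE{} oracle finds $\beta\in\bits n$ such that
$d(\beta)\ge\frac12\max_x d(x)$.
\end{lemma}

\begin{proof}
Put $k=3n$. For a string $p$ of length at most $n$, consider the circuit
\[
C_p(x,y_1,\dots,y_k)=[\,x\text{ begins with }p\,]\wedge
K(x,y_1)\wedge\dots\wedge K(x,y_k)
\]
with $s=n+km$ inputs. Then $\#C_p$ is the sum of $d(x)^k$ over all $x$ that
begin with $p$.

Start with $p=\lambda$ and repeat the following step $n$ times. Query
$(C_{pb},j)$ for both bits $b$ and all $0\le j\le s$. Among the queries answered
``yes'', take one with the largest $j$, and append its bit $b$ to $p$. If no
query is answered ``yes'', append $b=0$.

Each step satisfies $\#C_{pb}\ge\#C_p/8$. Indeed, if no query is answered
``yes'', then $\#C_p=0$. Otherwise $\#C_{pb}>2^{j-1}$, while the maximality of
$j$ gives $\#C_p=\#C_{p0}+\#C_{p1}<2\cdot2^{j+1}$. Hence the final string
$\beta$ satisfies
\[
d(\beta)^k=\#C_\beta\ \ge\ 8^{-n}\,\#C_\lambda\ \ge\ 2^{-k}\max_x d(x)^k.\qedhere
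\]
\end{proof}

\subsection{Finding the Minimum}

\begin{theorem}[Theorem~\ref{THM:upper}, restated]
\LOP{} can be solved in deterministic polynomial time with an \SSE{} oracle.
Consequently, every language satisfying Definition~\ref{def:red} is in
$\P^{\prSBP}$.
\end{theorem}

\begin{proof}
Use \SAT{} queries to search for a violation of the order axioms, and output
one if it exists. Otherwise $\prec$ is a strict linear order; put
$\rank(x)=|\{y:y\prec x\}|$. Start with $\alpha=0^n$. While some point precedes
$\alpha$ (a \SAT{} query), apply Lemma~\ref{lem:heavy} to
\[
K(x,y)=[\,x\preceq y\prec\alpha\,]
\]
and replace $\alpha$ by the output $\beta$.

Here $d(x)=\max\{0,\ \rank(\alpha)-\rank(x)\}$, so
$\max_x d(x)=\rank(\alpha)>0$. The lemma therefore gives
$\rank(\beta)\le\rank(\alpha)/2$. The initial rank is less than $2^n$, so
$\alpha$ is the minimum after at most $n$ rounds. The second claim follows by
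Observation~\ref{obs:sse}.
\end{proof}

\subsection{Extension to Symmetric Alternation}

This subsection is not needed for Theorems~\ref{THM:lower} and~\ref{THM:upper}.

\begin{corollary}[Corollary~\ref{COR:sym}, restated]
$\P^{\prStP}\subseteq\P^{\prSBP}$.
\end{corollary}

\begin{proof}
We answer a query $q$ to a $\prStP$ problem with predicate $V$ as follows. Call
a column $y\in\bits m$ \emph{alive} if $V(q,\beta,y)=0$ for every row $\beta$
chosen so far. Choose $m+1$ rows in turn, each by applying
Lemma~\ref{lem:heavy} to $K(x,y)=[\,y\text{ is alive}\,]\wedge V(q,x,y)$. Answer
``yes'' if and only if no column remains alive (a \SAT{} query). This takes
polynomial time for every $q$.

On a yes-instance some row consists of ones, so every round kills at least half
of the live columns and none survives. On a no-instance some column consists of
zeros, and it survives.
\end{proof}

\section{\texorpdfstring{$\P^{\prMA}\subseteq\LtP$}{The lower bound}}
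\label{sec:lower}

We first note that adaptive requests for minima can be merged into one. We then
solve \Avoid{} with such requests, and use \Avoid{} to answer $\prMA$ queries.

\subsection{Merging Queries}

A \emph{\MIN-algorithm} is a deterministic algorithm that may submit a circuit
computing a strict linear order and receive its minimum. It must run in
polynomial time and submit only strict linear orders, even if the answers it
receives are wrong.

One query finds a satisfying assignment of a circuit or shows that there is
none: put the satisfying assignments first, and order each of the two groups
lexicographically. We call this a \emph{search query}. The next lemma is the
known Turing closure of $\LtP$ \cite{KP24,HV26b}.

\begin{lemma}\label{lem:merge}
A language $L$ decided by a \MIN-algorithm satisfies Definition~\ref{def:ord}.
\end{lemma}

\begin{proof}
Pad the algorithm so that on input $x$ it submits exactly $t$ orders, all on
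$\bits t$, for a polynomial $t=t(|x|)$. (Extra queries are ignored, and extra
bits only break ties lexicographically.) Regard a string $b\,a_1\dots a_t$, with
$b\in\{0,1\}$ and $a_i\in\bits t$, as the leaf of a tree reached by the path
$a_1,\dots,a_t,b$. For $i<t$, sort the children of the node $a_1\dots a_i$ by the
order that the algorithm submits after receiving these answers. At the node
$a_1\dots a_t$, put first the bit that the algorithm outputs on these answers.

The left-to-right order of the leaves is linear. To compare two leaves, run the
algorithm until their paths split. The leftmost leaf consists of the true
answers, so its first bit is $L(x)$.
\end{proof}

\subsection{Solving Range Avoidance}

\begin{lemma}[\cite{KP24}]\label{lem:avoid}
\Avoid{} is solved by a \MIN-algorithm.
\end{lemma}

\begin{proof}
Given $f\colon\bits n\to\bits{n+1}$, define $F\colon\bits n\to\bits{2n}$ by
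repeating the following $n$ times: replace the first $n$ bits of the current
string by their image under $f$. It suffices to find $y\notin\Img F$. Indeed,
starting from such a $y$, try $n$ times to replace the first $n+1$ bits by a
preimage under $f$, using search queries. Some attempt fails, and it exhibits a
string outside $\Img f$.

Write $F(z)=(F_0(z),F_1(z))$ with halves of length $n$. For a string $v$, define
$F_v$ by $F_\lambda(z)=z$ and $F_{vb}(z)=F_b(F_v(z))$. For each $v$ of length at
most $n$, define an order $<_v$ on $\bits n$:
\begin{itemize}
\item If $|v|=n$, take the lexicographic order and move $F_v(v)$ to the end.
\item If $|v|<n$, sort the strings $z$ by $F_0(z)$ according to $<_{v0}$. Break
ties by $F_1(z)$ according to $<_{v1}$, and break the remaining ties
lexicographically by $z$.
\end{itemize}
By induction, each $<_v$ is a strict linear order. Ties are detected by equality
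tests, so a comparison makes at most \emph{one} recursive call. Hence a circuit
for $<_v$ can be built in polynomial time.

Let $\mu_v$ be the minimum of $<_v$. The two cases of the definition give
\begin{align}
|v|=n&\ \Longrightarrow\ \mu_v\ne F_v(v),\label{eq:leaf}\\
|v|<n\text{ and }(\mu_{v0},\mu_{v1})\in\Img F&\ \Longrightarrow\
F(\mu_v)=(\mu_{v0},\mu_{v1}).\label{eq:node}
\end{align}
Query $\sigma=\mu_\lambda$, and then $\mu_{v0}$ and $\mu_{v1}$ for every proper
prefix $v$ of $\sigma$, including $v=\lambda$. If
$F(\mu_v)=(\mu_{v0},\mu_{v1})$ held for all these $v$, then walking from
$\lambda$ to $\sigma$ would give $\mu_\sigma=F_\sigma(\sigma)$, contrary
to~\eqref{eq:leaf}. So the equality fails for some $v$, and by~\eqref{eq:node}
we may take $y=(\mu_{v0},\mu_{v1})$.

Every query is a search query or one of the orders $<_v$, whatever the earlier
answers were. If wrong answers leave the algorithm without an output, it
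outputs $0^{n+1}$.
\end{proof}

\subsection{Derandomizing Arthur by Shifts}

Let $A(w,r)$ be a circuit with $w\in\bits\ell$ and $r\in\bits m$, and put
$k=\ell+2m+1$. For a list $R=(r_1,\dots,r_k)$ of $m$-bit strings and a bit $b$,
say that $w$ \emph{reaches $b$ on $R$} if
\[
\exists s\in\bits m\ \ \forall j\le k\quad A(w,r_j\oplus s)=b.
\]
Call $R$ \emph{good} if no $w$ reaches both $0$ and $1$ on $R$.

\begin{lemma}\label{lem:good}
Given $A$, a \MIN-algorithm finds a good list.
\end{lemma}

\begin{proof}
For $w\in\bits\ell$ and $s_0,s_1,u_1,\dots,u_k\in\bits m$, define
\[
f(w,s_0,s_1,u_1,\dots,u_k)=
(u_1\oplus s_{c_1},\dots,u_k\oplus s_{c_k},\ c_1,\dots,c_k),
\qquad\text{where } c_j=A(w,u_j).
\]
This circuit has $km+k-1$ inputs and $km+k$ outputs, so Lemma~\ref{lem:avoid}
finds $(R,c)\notin\Img f$. Suppose that some $w$ reaches $0$ on $R$ with a shift
$s_0$ and reaches $1$ with a shift $s_1$. Put $u_j=r_j\oplus s_{c_j}$. Then
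$A(w,u_j)=c_j$ for every $j$, so $f(w,s_0,s_1,u_1,\dots,u_k)=(R,c)$, a
contradiction. Thus $R$ is good.
\end{proof}

\begin{theorem}[Theorem~\ref{THM:lower}, restated]
Every language in $\P^{\prMA}$ satisfies Definition~\ref{def:ord}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:merge}, it suffices to answer each query to a $\prMA$ problem
by a \MIN-algorithm that is correct on the promise. Let $A(w,r)$ be Arthur's
circuit with the query hardwired. We may assume that the error is less than
$1/k$, where $k=\ell+2m+1$ as above: under majority vote the error decreases
exponentially in the number of repetitions, while $k$ grows linearly. Find a
good list $R$ by Lemma~\ref{lem:good}. Answer ``yes'' if and only if some $w$
reaches $1$ on $R$; this is a search query for the pair $(w,s)$.

If $\Pr_r[A(w,r)\ne b]<1/k$, then $w$ reaches $b$ on $R$, by the union bound for
a uniformly random shift $s$. Thus on a yes-instance some $w$ reaches $1$. On a
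no-instance every $w$ reaches $0$, and since $R$ is good, none reaches $1$.
\end{proof}

\section{Discussion and Further Research}\label{sec:discussion}

\begin{enumerate}
\item Is $\P^{\prMA}=\LtP$? Lemma~\ref{lem:heavy} asks about sets that may have
exponentially small density, so it does not work with a $\prMA$ oracle as it
stands. A first step would be to solve \Avoid{} with such an oracle. Ren and
Williams \cite{RW26} do so for circuits of any fixed polynomial size, on
infinitely many input lengths and with one bit of advice.

\item Lemma~\ref{lem:good} saves only one bit, which is why
Lemma~\ref{lem:avoid} begins by doubling the output length. Is there an equally
elementary encoding that compresses by a factor of two and makes this step
unnecessary?
\end{enumerate}

\end{document}
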